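# The pseudogap of the BCS–BEC crossover in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Attractive fermions can pair at temperatures where they are not superfluid. Simulations of the BCS–BEC crossover detect this pseudogap regime through the odd-even staggering and the spin susceptibility of small systems, and it has been unclear what remains in a macroscopic gas. We address this question with rigorous bounds. The staggering does not survive: at fixed lattice spacing and any coupling, including unitarity, its onset temperature $T^*$ tends to zero as the volume grows. The suppression of the susceptibility does survive. Far enough on the BEC side we prove, uniformly in volume and lattice spacing, that there is a normal phase in which the susceptibility and the low-energy density of states are suppressed by more than any power of $k_Fa$. We also show that $T_c/\varepsilon_F$ is bounded at unitarity, and that at every coupling the susceptibility is at most the compressibility at fixed contact.

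***Introduction.*** A two-component Fermi gas with short-range attraction evolves from a BCS superfluid into a condensate of dimers as $1/(k_Fa)$ increases through zero [1]. Here $a$ is the scattering length and $k_F$ the Fermi momentum. Pairs are expected to outlive superfluidity over part of this crossover, in a range $T_c<T<T^*$ called the pseudogap regime. No symmetry changes at $T^*$, so its value depends on the observable that defines it [2].

Richie-Halford, Drut, and Bulgac [3] computed two such observables by quantum Monte Carlo for $0\le1/(k_Fa)\le0.3$. They found a suppressed spin susceptibility above $T_c$, and an odd-even staggering that gave $T^*>T_c$ at every coupling. They left refined infinite-volume and zero-range extrapolations to future work. Jensen, Gilbreth, and Alhassid [4] later took the zero-range limit at unitarity with up to 114 particles. They obtained $T_c=0.16(1)\varepsilon_F$ and $T^*\approx0.2\varepsilon_F$, and noted that $T^*$ falls with particle number. A pseudogap in the spectral function at unitarity has also been reported experimentally [5].

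Rigorous results are few. Goto [6] recently proved that the ground-state energy per particle of the zero-range gas is bounded below. Grover [7] proved a spin gap for the strongly attractive Hubbard model. In the units below his condition is $g>14.5$, whereas the zero-range limit sends $g$ to $3.96$. The susceptibility bound of Kubo and Kishi [8], of order $1/g$, diverges in that limit when expressed in physical units.

Here we determine the infinite-volume limit of the staggering at every coupling. We also give what is, to our knowledge, the first proof of a pseudogap phase that holds uniformly as the interaction range goes to zero. We set $\hbar=k_B=m=1$ and the lattice spacing to one. On a cubic lattice of $V$ sites,

$$H=\sum_{xy\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}-g\sum_xn_{x\uparrow}n_{x\downarrow},\qquad g>0,\tag{1}$$

where $t$ is real and symmetric with dispersion $\varepsilon_k$. Writing $\int_k$ for the Brillouin-zone average, the scattering length is given by [9]

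$$\frac1g=I(0)-\frac1{4\pi a},\qquad I(\kappa)=\int_k\frac1{2(\varepsilon_k+\kappa)}.\tag{2}$$

The dimer binding energy solves $gI(E_b/2)=1$ when $1/a>0$, and $E_b=0$ otherwise. We write $N=N_\uparrow+N_\downarrow$, $M=N_\uparrow-N_\downarrow$, $\beta=1/T$, $n=\langle N\rangle/V=k_F^3/3\pi^2$, and $\varepsilon_F=k_F^2/2$.

***Results.*** We treat pair correlations, the spin susceptibility, the staggering, and the equation of state. Proofs are in the Supplemental Material.

Items (i) and (ii) concern the grand-canonical ensemble with $\varepsilon_k=\sum_i(1-\cos k_i)$. The box has hard walls and is tiled by cubes of side $R$, the smallest even integer with $R\ge\sqrt\beta$. The positive constants $C,c,b_0,\zeta_0$ are absolute, and $C,c$ may change from line to line. Define

$$\kappa=\max\{E_b/2,\;b_0T\},\qquad b=\beta\kappa,\qquad\zeta=b^{3/2}e^{\beta(\mu+\kappa)}.$$

We assume $\kappa\le1$. This is automatic near the zero-range limit, where $E_b$ and $T$ tend to zero in lattice units.

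**(i) Pair correlations:** Let $P$ annihilate an up and a down fermion in normalized orbitals supported in one cube. Let $P'$ do the same in another cube, at distance $r$ in the maximum norm.

**Theorem 1.** *If $\zeta\le\zeta_0$, then*

$$|\langle P^\dagger P'\rangle|\le Ce^{-r/R}.\tag{3}$$

*At unitarity and on the BCS side, the hypothesis holds whenever $T\ge C\varepsilon_F$.*

The gas then has no pair long-range order, and its correlation length is at most of the order of the thermal wavelength. In particular, $T_c/\varepsilon_F$ stays bounded in the zero-range limit at unitarity. Our constant is far above the measured value $0.167(13)$ [10].

**(ii) Spin susceptibility:** We consider $\chi=\langle M^2\rangle/(TV)$ together with

$$\mathcal N=\frac1V\sum_x\langle c_{x\uparrow}(\tau=\beta/2)\,c^\dagger_{x\uparrow}\rangle=\int\frac{\varrho(\omega)\,d\omega}{2\cosh(\beta\omega/2)}.$$

This quantity measures the single-particle density of states $\varrho$ near the chemical potential. A nondegenerate ideal gas has $T\chi\simeq n$ and $\mathcal N$ of order $n^{1/2}T^{3/4}$. Let $q=\sqrt{E_b}/k_F$, which equals $1/(k_Fa)$ in the zero-range limit for $a>0$.

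**Theorem 2.** *If $\zeta\le\zeta_0$, then*

$$T\chi\le CT^{3/2}\big(e^{\beta\mu}+\zeta^3e^{-\sqrt b}\big),\qquad\mathcal N\le CT^{3/2}b^{3/2}e^{-\sqrt{b/2}}.\tag{4}$$

*Moreover, for each $0<\alpha<2/3$ there is a $q_0$, depending only on $\alpha$, with the following property. If $q\ge q_0$ and*

$$q^{-\alpha}\le\frac T{E_b}\le\frac1{3\ln q},\tag{5}$$

*then Eq. (3) holds, $b=E_b/2T$, and*

$$\frac{T\chi}n\le C\big(q^{3/2}b^{-1/4}e^{-b}+b^3e^{-\sqrt b}\big),\qquad\frac{\mathcal N}{n^{1/2}T^{3/4}}\le Cq^{3/2}b^{3/4}e^{-\sqrt{b/2}}.\tag{6}$$

The gas is thus normal throughout the window (5), and $T\chi/n\to0$ uniformly in it as $q\to\infty$. At $T=E_bq^{-\alpha}$, both ratios in Eq. (6) vanish faster than any power of $k_Fa$. The upper edge of the window agrees to leading order with the dissociation temperature of an ideal atom-dimer mixture [11]. The theorem does not assume that picture, and it controls clusters of every size.

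**(iii) Odd-even staggering:** Let $F(N_\uparrow,N_\downarrow)$ be the canonical free energy and $E=\partial_\beta(\beta F)$ the energy. Write $E(N)=E(\lceil N/2\rceil,\lfloor N/2\rfloor)$. The three- and five-point gaps of Refs. [3, 4] are

$$\Delta^{(3)}_E(N)=\tfrac{(-1)^N}2\,[E(N+1)+E(N-1)-2E(N)],$$

$$\Delta^{(5)}_E(N)=\tfrac14\,[\Delta^{(3)}_E(N-1)+2\Delta^{(3)}_E(N)+\Delta^{(3)}_E(N+1)].$$

Define $\Delta_F$ in the same way. For a resolution $\delta>0$, the gap disappears at $T^*=\inf\{T:\Delta_E(T)\le\delta\}$.

**Theorem 3.** *(a) Let $J=\max\{T,\ \max_x\sum_y|t_{xy}|+3g\}$ and $K=31e^{8J/T}$. For $0<N_\uparrow<V$,*

$$F(N_\uparrow+1,N_\downarrow)+F(N_\uparrow-1,N_\downarrow)-2F(N_\uparrow,N_\downarrow)\le TK\Big(\frac1{N_\uparrow}+\frac1{V-N_\uparrow}\Big).\tag{7}$$

*(b) Fix $g$ and a dispersion with absolutely summable hopping. Let $V\to\infty$ on periodic cubes, with $N/V\to n\in(0,2)$. For either estimator, $\Delta_F\to0$ at every $T>0$, and*

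$$\int\varphi(\beta)\,\Delta_E\,d\beta\to0$$

*for every smooth $\varphi$ of compact support in $(0,\infty)$. Consequently $T^*\to0$ for every $\delta>0$. The statements about $\Delta_E$ also hold if neighboring $N$ are compared at equal $T/\varepsilon_F$.*

*(c) In every finite periodic box, $\Delta_F^{(3)}(N)>0$ for all odd $N$ and all $T>0$.*

The theorem covers the quadratic dispersion with cubic cutoff used in Refs. [3, 4], for which $\sum_y|t_{xy}|\le3\pi^2/2$. It holds in the superfluid as well as the normal phase. Whenever $T_c>0$, a large enough box therefore has $T^*<T_c$, which reverses the ordering found in Ref. [3]. By part (c), a nonzero free-energy staggering above $T_c$ occurs in a finite box however weak the attraction.

The decay is slow. For even $N\le V$, Eq. (7) gives $\Delta_F^{(3)}\le62\,Te^{8J/T}/N$, which is small once $T\ge16J/\ln N$. A crossover temperature proportional to $1/\ln N$ is known from the quasiparticle theory of superconducting islands [12]. Equation (7) gives it as a bound without assuming quasiparticles.

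Equation (7) is a quantum counterpart of Ginibre's inequality for classical gases [13]. Lower bounds on grand-canonical susceptibilities [14] are related, but a variance bound alone cannot distinguish even from odd $N$.

**(iv) Equation of state:** Since the staggering vanishes, it is useful to constrain $\chi$ at all couplings. Let $\mathcal C=g^2\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle/V$ be the contact density [9, 15], and let $\eta=1/a$.

**Theorem 4.** *For every $g>0$, $T>0$, $\mu$, and finite lattice,*

$$\chi\le\Big(\frac{\partial n}{\partial\mu}\Big)_{T,\mathcal C}=\partial_\mu n-\frac{(\partial_\mu\mathcal C)^2}{4\pi\,\partial_\eta\mathcal C}.\tag{8}$$

Unlike the Kubo–Kishi bound, Eq. (8) contains no bare coupling. It involves only the equation of state of the unpolarized gas.

Two standard approximations illustrate its strength. At unitarity, to second order in the fugacity, the last term removes a fraction $2/\pi$ of the difference between $\partial_\mu n$ and $\chi$. Deep on the BEC side, the dimer value $\mathcal C\simeq4\pi n/a$ gives $\chi\lesssim n/E_b$. This is $(k_Fa)^2/3$ times the Pauli susceptibility.

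***Conclusion.*** The two pseudogap signatures of Ref. [3] behave differently in a macroscopic gas. The staggering defines no positive temperature at any coupling. The suppression of $\chi$ marks a normal phase of bound pairs on the BEC side, uniformly in volume and interaction range, and a suppressed density of states accompanies it.

We have not decided whether the unitary gas has a spectral pseudogap just above $T_c$. Theorem 2 requires large $1/(k_Fa)$, and its window does not reach down to $T_c$. Theorem 3 takes the volume to infinity at fixed lattice spacing, and its constant is too large to constrain data at present particle numbers. It does show that the infinite-volume staggering cannot settle the question. Tests at unitarity should rely on $\chi$ or on the spectral function.

## Supplemental Material

Below, $\|\cdot\|_p$ denotes the Schatten norm. For a finite set of sites $X$, $H_X$ is the compression of $H$ to configurations with all particles in $X$. Sections A–C use the nearest-neighbor dispersion.

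### A. Bounds at fixed particle numbers

**Lemma 1.** *Let $w_\sigma(k)$ be positive, even, and continuous, and set $I_\sigma=\int_k1/(2w_\sigma)$. If $g^2I_\uparrow I_\downarrow\le1$, then on states supported in any finite $X$,*

$$g\sum_xn_{x\uparrow}n_{x\downarrow}\le\sum_{xy\sigma}(w_\sigma)_{xy}c^\dagger_{x\sigma}c_{y\sigma}.$$

The case $w_\sigma=\varepsilon+\text{const}$ is Corollary 2.3 of Goto [6]. We need general $w_\sigma$ to control the entropy, and we give a different proof.

*Proof.* Following Lieb [16], write a normalized state as a matrix $W$ whose rows and columns are the up and down configurations. Put $\rho_\uparrow=WW^\dagger$ and $\rho_\downarrow=W^\dagger W$. Then $W=\rho_\uparrow^{1/4}U\rho_\downarrow^{1/4}$ with $\|U\|\le1$, and Hölder's inequality gives

$$\langle n_{x\uparrow}n_{x\downarrow}\rangle=\|c_xWc_x^\dagger\|_2^2\le\|c_x\rho_\uparrow^{1/4}\|_4^2\,\|c_x\rho_\downarrow^{1/4}\|_4^2.$$

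For either $\rho$, let $\gamma_{xy}=\operatorname{Tr}\rho\,c_x^\dagger c_y$ and $c(u)=\sum_xu_xc_x$. Then $\|c(u)\|=\|u\|$ and $\|c(u)\rho^{1/2}\|_2^2=\langle u,\gamma u\rangle$. Consider

$$G(z)=c\big(\gamma^{(1-2z)/4}e_x\big)\,\rho^{z/2},\qquad0\le\operatorname{Re}z\le1,$$

where $e_x$ is the unit vector at $x$. If $\gamma$ is singular, add a small positive constant to it and remove the constant at the end.

For real $s$, both $\|G(is)\|^2$ and $\|G(1+is)\|_2^2$ are at most $(\gamma^{1/2})_{xx}$. The three-lines theorem for Schatten norms [17] gives the same bound for $\|G(1/2)\|_4^2=\|c_x\rho^{1/4}\|_4^2$. Hence

$$\langle n_{x\uparrow}n_{x\downarrow}\rangle\le(\gamma_\uparrow^{1/2})_{xx}(\gamma_\downarrow^{1/2})_{xx}.$$

Let $h(k,k')$ be the momentum-space kernel of $\gamma_\sigma^{1/2}$. By Parseval and Cauchy–Schwarz,

$$\sum_x(\gamma_\sigma^{1/2})_{xx}^2=\int_p\Big|\int_kh(k,k-p)\Big|^2\le2I_\sigma\operatorname{Tr}w_\sigma\gamma_\sigma.$$

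Cauchy–Schwarz in $x$ now gives

$$g\sum_x\langle n_{x\uparrow}n_{x\downarrow}\rangle\le2\big(\operatorname{Tr}w_\uparrow\gamma_\uparrow\,\operatorname{Tr}w_\downarrow\gamma_\downarrow\big)^{1/2}\le\sum_\sigma\operatorname{Tr}w_\sigma\gamma_\sigma.\qquad\square$$

**Lemma 2.** *Let $b_0$ be large enough and $\tau\in\{\beta/2,\beta\}$. In the sector $(N_\uparrow,N_\downarrow)$,*

$$\operatorname{Tr}e^{-\tau H_X}\le\frac{(C|X|\kappa^{3/2}e^{\tau\kappa})^N}{N_\uparrow!\,N_\downarrow!}\,e^{-\sqrt{\tau\kappa}\,|M|},\qquad\|e^{-\tau H_X}\|\le(Ce^{\tau\kappa})^Ne^{-\sqrt{\tau\kappa}\,|M|}.\tag{S1}$$

*Proof.* Assume $M\ge0$. Put $\delta=(\tau\kappa)^{-1/2}\le1/2$, $\kappa_\uparrow=\kappa/(1+\delta)$, and $\kappa_\downarrow=\kappa/(1-\delta)$. Since $I$ is concave as a function of $1/\kappa$,

$$g^2I(\kappa_\uparrow)I(\kappa_\downarrow)\le g^2I(\kappa)^2\le1.$$

Also,

$$\tau\sum_\sigma\kappa_\sigma N_\sigma=\tau\kappa\,\frac{N-\delta M}{1-\delta^2}\le\tau\kappa N+\tfrac43N-\sqrt{\tau\kappa}\,M.\tag{S2}$$

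Lemma 1 with $w_\sigma=\varepsilon+\kappa_\sigma$ gives the norm bound.

For the trace we keep a logarithmic part of the kinetic energy. Fix $\sigma$ and set $Y=\varepsilon+\kappa_\sigma$. Because $\varepsilon_k$ is comparable to $k^2$ and $\kappa_\sigma\le2$,

$$c\kappa_\sigma^{-1/2}\le\int_kY^{-2}\le C\kappa_\sigma^{-1/2},\qquad\int_kY^{-2}\ln(Y/\kappa_\sigma)\le C\kappa_\sigma^{-1/2}.$$

So there is an $l\in[0,C]$ for which $\phi=(2/\tau)[\ln(Y/\kappa_\sigma)-l]$ satisfies $\int_k\phi/Y^2=0$. For large $b_0$ we have $|\phi|\le Y/2$ and $\phi^2/Y\le C/\tau$.

Choose $w_\sigma=Y^2/(Y+\phi)$. Then $I_\sigma=I(\kappa_\sigma)$, so Lemma 1 applies. Moreover,

$$Y-w_\sigma=\phi-\frac{\phi^2}{Y+\phi}\ge\phi-\frac C\tau,$$

and therefore

$$\int_ke^{-\tau(\varepsilon-w_\sigma)}\le Ce^{\tau\kappa_\sigma}\int_k(\kappa_\sigma/Y)^2\le C\kappa^{3/2}e^{\tau\kappa_\sigma}.$$

By Lemma 1, $H_X$ is bounded below by free fermions with dispersions $\varepsilon-w_\sigma$, compressed to $X$. By Jensen's inequality, their one-particle partition functions satisfy $z_\sigma\le|X|\int_ke^{-\tau(\varepsilon-w_\sigma)}$. Their many-body trace is at most $\prod_\sigma z_\sigma^{N_\sigma}/N_\sigma!$. Equation (S2) completes the proof. $\square$

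### B. Cluster expansion

The expansion must keep the fermion signs, since without them the gas collapses in the zero-range limit. We therefore bound sums over constrained world lines by Hölder's inequality, an approach also used in Refs. [7, 18]. Weights of Agmon type [19] make the bounds independent of the lattice spacing.

*Marking.* Two cubes touch if they share at least a corner. Let $d_B(x)$ be the maximum-norm distance from the site $x$ to the cube $B$. For particles at $x_i\notin B$, set

$$U_B=\sum_iv(d_B(x_i)),\qquad v(d)=\begin{cases}A/d^2,&1\le d\le R/2,\\0,&d>R/2.\end{cases}$$

The absolute constant $A$ is fixed below.

Expanding in the hopping writes $\operatorname{Tr}[e^{-\beta(H-\mu N)}O]$ as an absolutely convergent signed sum over histories on $[0,\beta]$. Given a history, mark the cubes independently by two rules:

1. At time zero, mark each occupied cube and all cubes touching it.
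2. Afterwards, mark an unmarked cube $B$ at rate $U_B$, and immediately if a particle enters it.

The marking probabilities sum to one, so the trace is unchanged. Every particle is always in a marked cube.

In each application, a fixed cube $B_0$ is occupied at time zero. Let $X$ be the connected component of the finally marked cubes that contains $B_0$. Let $m$ be its number of cubes, and $\partial X$ the set of other cubes touching it.

No particle ever enters $\partial X$. The weights, signs, and marking probabilities therefore factor between the particles inside and outside $X$. When $O$ acts within each contributing $X$,

$$\langle O\rangle=\sum_{X\ni B_0}w_X(O)\,\frac{Z_X^{\rm out}}Z,\qquad0\le Z_X^{\rm out}\le Z.\tag{S3}$$

To see the last inequality, note that $Z_X^{\rm out}=\operatorname{Tr}[\Pi e^{-\beta(H'-\mu N)}]$. Here $H'$ is the compression of $H$ to the complement of $X\cup\partial X$, plus $\sum_{B\in\partial X}U_B\ge0$. The projector $\Pi$ excludes initial configurations that would mark $\partial X$. The bound follows from the min-max principle.

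**Lemma 3.** *For each $\lambda\in(0,1)$ there are $C_\lambda$ and $R_\lambda$ such that, for $R\ge R_\lambda$, the sector with $(N_\uparrow,N_\downarrow)$ particles in $X$ contributes at most*

$$\|O\|\,(2\lambda)^mC_\lambda^N\,e^{\beta\mu N}\operatorname{Tr}e^{-\beta H_X}$$

*to $|w_X(O)|$. The norm and trace are taken in that sector.*

*Proof.* While the marked set is $S$, the particles evolve with $\hat H_S=H_S+\sum_{B\notin S}U_B$. Marking $B$ inserts

$$L_B=U_B+\tfrac12\sum_\sigma\ \sum_{x\notin B,\ y\in B,\ |x-y|=1}c^\dagger_{y\sigma}c_{x\sigma}.$$

Thus the sector's contribution is $e^{\beta\mu N}$ times a sum of terms

$$\operatorname{Tr}\big[e^{-\tau_k\hat H_{S_k}}L_{B_k}\cdots L_{B_1}e^{-\tau_0\hat H_{S_0}}\Pi_{S_0}O\big].\tag{S4}$$

Here $\Pi_{S_0}$ selects the configurations whose initially marked set is $S_0$, while $S_j=S_{j-1}\cup\{B_j\}$ and $S_k=X$. We sum over at most $2^m$ sets $S_0$ and over the $k!$ orders of the remaining cubes. We integrate over the simplex $\sum_j\tau_j=\beta$, which has volume $\beta^k/k!$. Since $S_0$ has at most $27N$ cubes, $k\ge m-27N$.

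*Weights.* For a constant $1\le Q\le R$, let

$$f(d)=2\ln(R/d)+2Q(1-d/R)\quad(1\le d\le R),$$

and $f(d)=0$ for $d>R$. Define

$$f_S(x)=\sum_{B\notin S}f(d_B(x)),\qquad\Omega_S=\exp\sum_if_S(x_i).$$

We have $\Omega_S\ge1$ and $\Omega_{S_0}\Pi_{S_0}=\Pi_{S_0}$. So in Eq. (S4) we may replace $\hat H_S$ by $\Omega_S\hat H_S\Omega_S^{-1}$ and $L_B$ by $\Omega_{S\cup B}L_B\Omega_S^{-1}$. This leaves one factor $\Omega_X^{-1}$, of norm at most one.

*Evolution between markings.* For neighboring sites $x,y$ in $S$,

$$|f_S(x)-f_S(y)|\le\sum_{B\notin S:\ d_B(x)\le R}\Big(\frac4{d_B(x)}+\frac{2Q}R\Big).\tag{S5}$$

The sum has at most 26 terms, so it is bounded by an absolute constant.

In the Hermitian part of $\Omega_S\hat H_S\Omega_S^{-1}$, each hopping amplitude is multiplied by $\cosh[f_S(x)-f_S(y)]$. The resulting change is bounded below by $-\sum_xp_xn_x$, where

$$p_x=\tfrac12\sum_{y\in S:\ |y-x|=1}\big(\cosh[f_S(x)-f_S(y)]-1\big)\le C_1\sum_{B\notin S:\ d_B(x)\le R}\Big(\frac1{d_B(x)^2}+\frac{Q^2}{R^2}\Big).$$

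The constant $C_1$ is absolute. Choose $A=C_1$. The potentials $U_B$ then absorb the terms $1/d_B^2$ with $d_B\le R/2$, and we obtain

$$\operatorname{Re}\,\Omega_S\hat H_S\Omega_S^{-1}\ge H_S-CQ^2N/\beta.$$

Every matrix $G$ satisfies $\|e^{-G}\|_p\le\|e^{-\operatorname{Re}G}\|_p$ [20]. Together with the min-max principle this gives, for $S\subset X$ and $1\le p\le\infty$,

$$\|\Omega_Se^{-\tau\hat H_S}\Omega_S^{-1}\|_p\le e^{CQ^2N\tau/\beta}\,\|e^{-\tau H_X}\|_p.\tag{S6}$$

*Marking operators.* Write $\Omega_S=\Omega_{S\cup B}\prod_i\omega_i$, with $\omega_i=e^{f(d_B(x_i))}$. A particle with $d_B\le R/2$ has $\omega_i\ge e^QR^2/d_B^2\ge2$. A sum of numbers that are each at least 2 does not exceed their product. Hence $U_B/\prod_i\omega_i\le Ae^{-Q}/R^2$.

The hopping part of $L_B$ acts only on the $N_1$ particles with $d_B=1$. After conjugation by $\Omega_{S\cup B}$ it is a sum of one-particle operators, each of norm at most $C$ by Eq. (S5). In first quantization their images are orthogonal, because they put different particles into the empty cube $B$. This part is therefore bounded by

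$$\max_{N_1\ge1}C\sqrt{N_1}\,(e^QR^2)^{-N_1}\le Ce^{-Q}/R^2.$$

Choosing $Q$ large in terms of $\lambda$ gives

$$\|\Omega_{S\cup B}L_B\Omega_S^{-1}\|\le\lambda/\beta.\tag{S7}$$

Now apply Hölder's inequality to Eq. (S4), with exponents $\beta/\tau_j$. By Eqs. (S6) and (S7), each term is at most

$$\|O\|\,(\lambda/\beta)^ke^{CQ^2N}\operatorname{Tr}e^{-\beta H_X}.$$

The orders and times contribute $\beta^k$, and $\lambda^k\le\lambda^{m-27N}$. $\square$

### C. Proofs of Theorems 1 and 2

At most $(26e)^m$ connected sets of $m$ cubes contain $B_0$. Fix $\lambda=1/(52e^3)$. Then take $b_0$ large enough for Lemmas 2 and 3, which is possible because $R^2\ge\beta\ge b_0$.

We have $|X|\kappa^{3/2}\le Cmb^{3/2}$. If $\|O\|\le N^2\le4^N$, a sector therefore contributes at most

$$(2\lambda)^m\,\frac{(Cm\zeta)^N}{N_\uparrow!\,N_\downarrow!}\,e^{-\sqrt b\,|M|}.\tag{S8}$$

If only one species is present, the particles are free. Since $\int_ke^{-\beta\varepsilon}\le CT^{3/2}$, the bound $(2\lambda)^m(Cme^{\beta\mu})^N/N!$ then also holds.

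For $\zeta_0$ small and $j\ge1$,

$$\sum_{X:\ m\ge m_0}(2\lambda)^m\sum_{N_\uparrow+N_\downarrow\ge j}\frac{(Cm\zeta)^N}{N_\uparrow!\,N_\downarrow!}\le(2C\zeta)^j\sum_{m\ge m_0}(52e^2\lambda)^m\le2(2C\zeta)^je^{-m_0}.\tag{S9}$$

*Pair correlations.* Take $O=P^\dagger P'$, and let $B_0$ be the cube of $P$. The number of particles in $X$ is constant along a history. The history can therefore close only if the cube of $P'$ also lies in $X$. This forces $m\ge r/R$, and Eq. (S9) gives Eq. (3).

*Susceptibility.* Write $\langle M^2\rangle=\sum_{B_0}\langle M_{B_0}M\rangle$, where $M_{B_0}$ is the imbalance in $B_0$ at time zero. For given $X$, split $M=M_X+M_{\rm out}$. The outside trace of $M_{\rm out}$ vanishes by spin-flip symmetry. Equation (S3) thus applies with $O=M_{B_0}M_X$.

Only sectors with $M_X\ne0$ contribute. Each of them has a single species or has $N\ge3$. By Eqs. (S8) and (S9),

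$$|\langle M_{B_0}M\rangle|\le C\big(e^{\beta\mu}+\zeta^3e^{-\sqrt b}\big).$$

There are $V/R^3\le VT^{3/2}$ cubes, which proves the first bound in Eq. (4).

*Density of states.* Sum the Green's function over $x\in B_0$. The particle created at time zero marks $B_0$ and all cubes touching it. Hence $f_S(x)=0$ at all times, and $c_{x\uparrow}$ commutes with $\Omega_S$.

After the weights are inserted, Eq. (S4) becomes $\operatorname{Tr}[G_2\sum_xc_{x\uparrow}G_1c_{x\uparrow}^\dagger]$. Here $G_1$ propagates $N\ge1$ particles of imbalance $M$ for a time $\beta/2$, and $G_2$ propagates $N-1$ particles of imbalance $M-1$ for the remaining time. A singular-value decomposition of $G_1$ bounds this trace by $N\|G_1\|_1\|G_2\|$.

Apply Eqs. (S6) and (S7), and both parts of Eq. (S1) with $\tau=\beta/2$. Because $|M|+|M-1|\ge1$ and $e^{\beta(\mu+\kappa)}\le1$, the sector contributes at most

$$(2\lambda)^m\,\frac{(Cm)^N\zeta^{N-1}}{N_\uparrow!\,N_\downarrow!}\,b^{3/2}e^{-\sqrt{b/2}}.$$

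Summing as in Eq. (S9) proves the second bound in Eq. (4).

*From chemical potential to density.* Let $u=n\beta^{3/2}$. Lemma 2, applied to the whole box, gives $\ln Z\le CVT^{3/2}\zeta$ for every $\mu$. Convexity gives $\ln Z(\mu)\le\ln Z(\mu-sT)+snV$ for $s\ge0$. The Peierls–Bogoliubov inequality gives $Z\ge Z_B^{V/R^3}$, where $Z_B$ is the partition function of one cube. Together,

$$c\ln Z_B\le C\zeta e^{-s}+su.\tag{S10}$$

Suppose first that $\kappa=b_0T$. A one-particle state of energy at most $C/R^2$ gives $Z_B\ge1+c\zeta$. Taking $s$ to be a large constant yields $\zeta\le Cu$ whenever $\zeta\le\zeta_0$. Since $u$ increases with $\mu$, the condition $u<\zeta_0/C$ forces $\zeta<\zeta_0$. As $u\propto(\varepsilon_F/T)^{3/2}$, Theorem 1 follows.

Now assume Eq. (5) with $q$ large. Then $\kappa=E_b/2$ and

$$\tfrac32\ln q\le b\le q^\alpha,\qquad u=\frac{(2b)^{3/2}}{3\pi^2q^3}.$$

The normalized dimer wave function $\psi$ has Fourier transform proportional to $1/(\varepsilon_k+\kappa)$. Since $|\nabla\varepsilon|^2\le2\varepsilon$, its mean square radius is at most $1/(2\kappa)$. Its weight at separations above $R/8$ is therefore at most $32/b\le1/2$.

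Choose $0\le\theta\le1$ supported in $B$, equal to one on the central cube of side $R/2$, and with gradient at most $C/R$. Put $\Theta=\theta(x)\theta(y)$ and $\Psi=\psi(x-y)$. Then $\|\Theta\Psi\|^2\ge cR^3$. Because $(H+E_b)\Psi=0$,

$$\langle\Theta\Psi,(H+E_b)\Theta\Psi\rangle=\tfrac12\sum\Psi\Psi'(\Theta-\Theta')^2\le CR,$$

where the sum runs over pairs of configurations that differ by one hop. The cube thus has a two-body level below $-E_b+CT$, so $Z_B\ge1+c\zeta^2/b^3$.

Apply Eq. (S10) at $\zeta'=\min\{\zeta,\zeta_0\}$, where the density is at most $n$, and take $s=3\ln q$. Since $q^{-3}\le Cu$,

$$\zeta'^2\le Cb^3u\ln q\le Cq^{9\alpha/2-3}\ln q.$$

The right side tends to zero as a power of $q$. For large $q$ we therefore have $\zeta=\zeta'<\zeta_0$ and $\zeta\ln q\le1$, so Eqs. (3) and (4) hold. The same estimate gives

$$\frac{e^{\beta\mu}}u\le Ce^{-b}\Big(\frac{\ln q}u\Big)^{1/2}\le Cq^{3/2}b^{-1/4}e^{-b},\qquad\frac{\zeta^3}u\le Cb^3.$$

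Substituting these bounds and the value of $u$ into Eq. (4) gives Eq. (6). $\square$

### D. Proof of Theorem 3(a) and (b)

Write $c_x=c_{x\uparrow}$, $c_x(t)=e^{iHt}c_xe^{-iHt}$, and $\rho=e^{-\beta H}$. Keep $N_\downarrow$ fixed, and let $Z_j=\operatorname{Tr}_j\rho$ be the trace over the sector $N_\uparrow=j$.

*Step 1: Locality.* We use a bound of Lieb–Robinson type [21]. The equation of motion involves

$$[c_x,H]=\sum_zt_{xz}c_z-gn_{x\downarrow}c_x.$$

Fix $y$. Let $h_x(t)$ be the largest norm of the anticommutator of $c_y^\dagger$ with one of $c_{x\sigma}(t)$, $c^\dagger_{x\sigma}(t)$. The identity

$$\{O_1O_2O_3,O\}=O_1O_2\{O_3,O\}-O_1\{O_2,O\}O_3+\{O_1,O\}O_2O_3$$

gives, for $t\ge0$,

$$h_x(t)\le\delta_{xy}+\int_0^t\sum_z\mathsf J_{xz}h_z(t')\,dt',\qquad\mathsf J_{xz}=|t_{xz}|+3g\delta_{xz}.$$

Negative times are treated in the same way. Iterating,

$$\|\{c_x(t),c_y^\dagger(t')\}\|\le\big(e^{|t-t'|\mathsf J}\big)_{xy},\qquad\|\mathsf J\|\le J.\tag{S11}$$

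*Step 2: Filtered operators.* We use Gaussian frequency filters, as in the theory of quantum Gibbs samplers [22]. With $s^2=\beta/(2J)$, define

$$a_{x\nu}=\int\frac{dt}{s\sqrt{2\pi}}\,e^{-t^2/2s^2+i\nu t}\,c_x(t).$$

This multiplies a matrix element of $c_x$ that lowers the energy by $\omega$ by the factor $e^{-s^2(\omega-\nu)^2/2}$. For $|\nu|\le13J/2$, set

$$A_{x\nu}=e^{\beta\nu/4}a_{x,\nu+J/2},\qquad B_{x\nu}=e^{-\beta\nu/4}a_{x,\nu-J/2}.$$

Completing the square gives

$$A_{x\nu}\,\rho^{1/2}=\rho^{1/2}B_{x\nu}.\tag{S12}$$

Let $i=(x,\nu)$, and let $\sum_i$ mean the sum over $x$ and the average over $\nu$. Define

$$\Gamma_-=\sum_iA_i^\dagger A_i,\qquad\Gamma_+=\sum_iB_iB_i^\dagger.$$

The Gaussian average of $e^{J|t-t'|}$ is at most $2e^{J^2s^2}$. By Eq. (S11), the operator-valued kernels $\{A_i,A_{i'}^\dagger\}$ and $\{B_i^\dagger,B_{i'}\}$ therefore have norm at most

$$D=2e^{J^2s^2}e^{13\beta J/4}=2e^{15\beta J/4}.$$

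*Step 3: Lower bounds on $\Gamma_\pm$.* Let $u(\nu)=\cos^2(\pi\nu/12J)$ for $|\nu|\le6J$, and $u=0$ elsewhere. Set $\check u(t)=\int u(\nu)e^{i\nu t}d\nu/2\pi$ and $k(t)=\check u(t)e^{-t^2/2s^2}$. Then

$$\bar c_x\equiv\int k(t)\,c_x(t)\,dt=\frac s{\sqrt{2\pi}}\int u(\nu)\,a_{x\nu}\,d\nu.$$

The integral of $k$ is the average of $u$ over a centered Gaussian of variance $1/s^2$. Since $u\ge1-(\pi\nu/12J)^2$ and $\beta J\ge1$,

$$\int k\,dt\ge1-\frac{\pi^2}{72}>0.86.$$

Carlson's inequality, $\|h\|_1^2\le2\pi\|h\|_2\|th\|_2$ for a function $h(t)$, and Plancherel's theorem give

$$\int|t\,k(t)|\,dt\le\big(\|u'\|_2\|u''\|_2\big)^{1/2}=\frac{\pi^{3/2}}{12J}<\frac{0.47}J.$$

For a unit vector $\psi$ with $N_\uparrow=j$, we have $\sum_x\|c_x\psi\|^2=j$. The equation of motion gives $\sum_x\|(c_x(t)-c_x)\psi\|^2\le J^2t^2j$. By the triangle inequality,

$$\sum_x\|\bar c_x\psi\|^2\ge(0.86-0.47)^2j\ge j/9.$$

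On the other hand, Cauchy–Schwarz in $\nu$ and $\int u^2=9J/2$ give

$$\sum_x\|\bar c_x\psi\|^2\le\frac{s^2}{2\pi}\cdot\frac{9J}2\cdot13J\,e^{13\beta J/4}\langle\psi,\Gamma_-\psi\rangle.$$

Hence $\Gamma_-\ge je^{-13\beta J/4}/(42\beta J)$. The same argument with creation operators bounds $\Gamma_+$, with $V-j$ in place of $j$. Since $84\beta Je^{7\beta J}\le K$, in this sector

$$\Gamma_-\ge\frac{Dj}K,\qquad\Gamma_+\ge\frac{D(V-j)}K.\tag{S13}$$

*Step 4: Adding and removing a particle.* For any family of vectors $\xi_i$,

$$\Big\|\sum_iA_i^\dagger\xi_i\Big\|^2=\sum_{ii'}\langle\xi_i,\{A_i,A_{i'}^\dagger\}\xi_{i'}\rangle-\sum_{ii'}\langle A_{i'}\xi_i,A_i\xi_{i'}\rangle\le\sum_i\langle\xi_i,(D+\Gamma_-)\xi_i\rangle.$$

The last step applies Cauchy–Schwarz to the second double sum. Thus the row operator with entries $A_i^\dagger(D+\Gamma_-)^{-1/2}$ is a contraction, and

$$\sum_iA_i^\dagger(D+\Gamma_-)^{-1}A_i\le1.$$

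Take the trace against $\rho$ in the sector $j+1$ and use Eq. (S12):

$$Z_{j+1}\ge\operatorname{Tr}_j\big[\rho^{1/2}\Gamma_+\rho^{1/2}(D+\Gamma_-)^{-1}\big].$$

Repeating the argument with $B_i^\dagger$ in place of $A_i$ gives

$$Z_{j-1}\ge\operatorname{Tr}_j\big[\rho^{1/2}\Gamma_-\rho^{1/2}(D+\Gamma_+)^{-1}\big].$$

Let $\Pi_\pm(\gamma)$ be the spectral projectors of $\Gamma_\pm$. The numbers

$$\operatorname{Tr}_j\big[\rho^{1/2}\Pi_+(\gamma_+)\rho^{1/2}\Pi_-(\gamma_-)\big]/Z_j$$

are nonnegative and sum to one. Write $\mathbb E$ for the average over this distribution. By Cauchy–Schwarz and Eq. (S13),

$$\begin{aligned}\frac{Z_{j+1}Z_{j-1}}{Z_j^2}&\ge\mathbb E\Big[\frac{\gamma_+}{D+\gamma_-}\Big]\,\mathbb E\Big[\frac{\gamma_-}{D+\gamma_+}\Big]\ge\Big(\mathbb E\sqrt{\frac{\gamma_+\gamma_-}{(D+\gamma_+)(D+\gamma_-)}}\Big)^2\\&\ge\Big(1+\frac Kj\Big)^{-1}\Big(1+\frac K{V-j}\Big)^{-1}.\end{aligned}$$

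Taking logarithms proves Eq. (7).

*Step 5: Infinite volume.* We use the standard existence of the free energy for summable translation-invariant interactions [23]. If $N_\sigma/V\to n_\sigma\in(0,1)$, then $F/V$ converges to a convex function $f(n_\uparrow,n_\downarrow)$.

Let $\mu_j=F(j+1,N_\downarrow)-F(j,N_\downarrow)$. By Eq. (7), $\mu_{j+1}-\mu_j\le K'/V$ near the given density, with $K'$ independent of $V$. For small $\epsilon>0$ and $l=\lfloor\epsilon V\rfloor$, it follows that

$$\frac{F(j+l,N_\downarrow)-F(j,N_\downarrow)}l-K'\epsilon\le\mu_j\le\frac{F(j,N_\downarrow)-F(j-l,N_\downarrow)}l+K'\epsilon.\tag{S14}$$

Let $V\to\infty$ and then $\epsilon\to0$. Every limit point of $\mu_j$ is at least the right derivative of $f$ and at most its left derivative. Convexity forces these to coincide, so $\mu_j\to\partial f/\partial n_\uparrow$.

The same holds for down spins. At equal densities the two derivatives have a common value $\mu$, by symmetry. Hence, for each fixed integer $j$,

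$$F(N+j)=F(N)+j\mu+o(1).\tag{S15}$$

Both estimators annihilate affine functions of $j$, so $\Delta_F\to0$. By Eq. (S14), the error in Eq. (S15) is bounded uniformly on compact ranges of $\beta$.

For the energies, evaluate $E(N+j)$ at inverse temperature $r_j\beta$. Equal $T$ corresponds to $r_j=1$, and equal $T/\varepsilon_F$ to $r_j=(1+j/N)^{-2/3}$. Integration by parts gives

$$\int\varphi(\beta)\,E(N+j;r_j\beta)\,d\beta=-\int r_j^{-2}\varphi'(\beta/r_j)\,\beta F(N+j;\beta)\,d\beta.$$

We have $r_j^{-2}\varphi'(\beta/r_j)=\varphi'(\beta)+(j/N)\varphi_1(\beta)+O(N^{-2})$ for a fixed smooth $\varphi_1$, and $F(N)=O(N)$. By Eq. (S15) and dominated convergence, the right side is affine in $j$ up to $o(1)$. Therefore $\int\varphi\,\Delta_E\,d\beta\to0$.

Finally, suppose $T^*\ge T_0>0$ along a subsequence. Then $\Delta_E>\delta$ for all $T<T_0$. Any nonzero $\varphi\ge0$ supported in $\beta>1/T_0$ gives a contradiction. $\square$

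### E. Proofs of Theorems 4 and 3(c)

Both statements follow from spin reflection positivity [8, 16]. The opposite rescaling of the two couplings used below appears, for ground-state energies, in Proposition 2.2 of Ref. [6].

Expand the partition function in $g$:

$$Z(\mu_\uparrow,\mu_\downarrow;g)=\sum_{k\ge0}g^k\int d\xi\;D_\xi(\mu_\uparrow)D_\xi(\mu_\downarrow).$$

Here $\xi$ is a time-ordered list of $k$ space-time points. The factor $D_\xi$ is the free single-species trace with a density operator inserted at each point. It is real because $t$ is real. For real $h$ and $s$, Cauchy–Schwarz gives

$$Z(\mu+h,\mu-h;g)^2\le Z(\mu+h,\mu+h;ge^s)\,Z(\mu-h,\mu-h;ge^{-s}).$$

Let $p(\mu,s)=(T/V)\ln Z(\mu,\mu;ge^s)$. Set $s=\vartheta h$ and compare the terms of order $h^2$:

$$\chi\le p_{\mu\mu}+2\vartheta p_{\mu s}+\vartheta^2p_{ss}.$$

The quantity $p_{ss}$ is $T/V$ times the variance of $k$, so it is positive. Minimizing over $\vartheta$ gives $\chi\le\partial_\mu n-p_{\mu s}^2/p_{ss}$.

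By Eq. (2), $dg/d\eta=g^2/4\pi$. Since $p_s=\mathcal C/g$,

$$p_{\mu s}=\frac{\partial_\mu\mathcal C}g,\qquad0<g^2p_{ss}=4\pi\,\partial_\eta\mathcal C-g\,\mathcal C\le4\pi\,\partial_\eta\mathcal C.$$

This bounds $\chi$ by the last expression in Eq. (8). The equality in Eq. (8) follows from the Maxwell relation $\partial_\mu\mathcal C=4\pi\,\partial_\eta n$, which holds because $\partial_\eta p=\mathcal C/4\pi$. This proves Theorem 4.

The same expansion with canonical traces $D_\xi^{(j)}$ gives

$$Z(j+1,j)^2\le Z(j,j)\,Z(j+1,j+1).$$

Equality would require $D^{(j)}_\xi$ and $D^{(j+1)}_\xi$ to be proportional as functions of $\xi$. In a periodic box, the ratio of the one-vertex to the zero-vertex trace is $j/V$ for the first and $(j+1)/V$ for the second. The inequality is therefore strict, which is Theorem 3(c). $\square$
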